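\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}

\title[A short proof of a rigidity theorem for Ricci shrinkers]
{A short proof of the Cao--Ribeiro--Tran rigidity theorem
for four-dimensional Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Ribeiro and Tran classified the complete four-dimensional gradient
shrinking Ricci solitons satisfying a sharp pinching condition on $W^+$.
Their proof reduces to the classification theorems of Chen--Wang and
Wu--Wu--Wylie. We give a short direct proof that uses neither. It rests on
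Hamilton's curvature equations and one integration by parts, applied first to
$W^+$ and then to the Ricci tensor. The second theorem of
Cao--Ribeiro--Tran follows in a few more lines.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{shrinker} here is a complete, connected, oriented Riemannian
four-manifold $(M,g)$ with a smooth function $f$ such that
$\Ric+\nabla^2f=\frac12g$. We write $R$ for the scalar curvature and
$E=\Ric-\frac R4g$. The self-dual Weyl tensor $W^+$ is a trace-free symmetric
endomorphism of $\Lambda^+$, and $|W^+|^2$ is the sum of the squares of its
three eigenvalues. The main theorem of \cite{CRT} is the following.

\begin{theorem}[Cao--Ribeiro--Tran]\label{A}
Suppose that a shrinker satisfies
\begin{equation}\label{pinch1}
|W^+|^2-\sqrt6\,|W^+|^3\ \ge\ \tfrac{\sqrt6}{6}\,|E|^2|W^+|.
\end{equation}
Then it is
\begin{enumerate}
\item[(i)] isometric to the round $\Sph^4$ or to $\CP^2$ with the
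Fubini--Study metric, or
\item[(ii)] a finite quotient of the Gaussian soliton $\RR^4$ or of the round
cylinder $\Sph^3\times\RR$, or
\item[(iii)] a compact Einstein manifold on which $W^+$ is parallel and has
exactly two distinct eigenvalues, or
\item[(iv)] a finite quotient of the K\"ahler--Ricci soliton
$\Sph^2\times\RR^2$.
\end{enumerate}
\end{theorem}

We also prove their Theorem 2 and Corollary 1. \emph{Locally K\"ahler} means
K\"ahler after possibly passing to a double cover.

\begin{theorem}[Cao--Ribeiro--Tran]\label{B}
Suppose that a nonflat shrinker satisfies
\begin{equation}\label{pinch2}
\frac1{24}\ \ge\ \frac{|W^+|^2}{R^2}\ \ge\
\frac{\sqrt6}{3}\,\frac{|E|^2}{R^3}\,|W^+|.
\end{equation}
Then it is $\Sph^4$, $\CP^2$, a finite quotient of $\Sph^3\times\RR$, or a
locally K\"ahler--Ricci soliton. A compact shrinker satisfying \eqref{pinch2}
with both inequalities reversed is a locally K\"ahler--Ricci soliton.
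\end{theorem}

\subsection*{The known proof}
The proof of Theorem~\ref{A} in \cite{CRT} follows the scheme of
H.-D.~Cao, Ribeiro and Zhou \cite{CRZ}. A sharp algebraic estimate is obtained
from the curvature operator of the second kind. Together with the
Weitzenb\"ock formula of \cite{CT}, it shows that $|W^+|$ is constant. The
classification is then quoted from two other papers.
\begin{itemize}
\item If $W^+=0$, it comes from Chen--Wang \cite{CW} (see also \cite{CC}).
They use the level sets of $f$ and real analyticity to reduce to Hitchin's
theorem and to the classification of locally conformally flat shrinkers. The
latter is proved in \cite{Z} with a local Hamilton--Ivey type estimate.
\item If $W^+\ne0$, it comes from the classification of shrinkers with
$\delta W^+=0$ by Wu--Wu--Wylie \cite{WWW}. That proof uses the Cao--Chen
$D$-tensor, a quartic inequality in four variables with its equality cases,
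real analyticity, and a rigidity theorem of Petersen and Wylie.
\end{itemize}
I know of no simpler proof in the literature. The recent extension to
$\rho$-Einstein solitons \cite{Belo} still quotes both the algebraic estimate
of \cite{CRT} and the theorem of \cite{WWW}.

\subsection*{What is new}
The contribution of this note is the proof. It quotes no classification theorem
for nonflat solitons and no lemma of \cite{CRT}. Each of the three parts above
is replaced by a short argument.
\begin{enumerate}
\item The sharp estimate follows from $BB^t\ge0$, where $B$ is the
off-diagonal block of the curvature operator. Its equality case is never
needed.
\item If $W^+=0$, the equation for $W^+$ itself forces three Ricci eigenvalues
to coincide. The reaction term for $\Ric/R$ is then a perfect square, whatever
$W^-$ may be.
\item If $W^+$ is parallel and nonzero, the metric is locally K\"ahler. The
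soliton equation then shows directly that the plane field spanned by
$\nabla f$ and $J\nabla f$ is parallel.
\end{enumerate}

Several ideas are borrowed. Lemma~\ref{L} is a tensor form of the Yau--Naber
Liouville theorem; see \cite{PW}. The quotient $\Ric/R$ goes back to Hamilton,
and was used for locally conformally flat shrinkers by Ni--Wallach \cite{NW}
and Petersen--Wylie \cite{PW}. Catino and Mantegazza \cite{CM} obtained a
multiple Ricci eigenvalue from the evolution equation when the full Weyl
tensor vanishes. Shrinkers with a triple Ricci eigenvalue also appear in
\cite{CW,CX}. K\"ahler shrinkers of constant scalar curvature in this
dimension were classified in \cite{FG,WWW}.

\section{Standard facts}\label{facts}

Put $dm=e^{-f}dv_g$ and $\Delta_f=\Delta-\nabla_{\nabla f}$, and abbreviate
$W=W^+$. On $\Lambda^+\oplus\Lambda^-$ the curvature operator is
$\left(\begin{smallmatrix}A&B\\B^t&C\end{smallmatrix}\right)$, where
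$A=W+\frac R{12}I$. Let $e_1,\dots,e_4$ be an oriented orthonormal eigenbasis
of $\Ric$ at a point, with eigenvalues $r_1,\dots,r_4$. In the bases
$\frac1{\sqrt2}\big(e_1\wedge e_j\pm*(e_1\wedge e_j)\big)$, $j=2,3,4$, of
$\Lambda^\pm$ we have
\begin{equation}\label{blockB}
B=\operatorname{diag}(b_2,b_3,b_4),\qquad
b_j=\tfrac12(r_1+r_j)-\tfrac14R,\qquad \tr BB^t=\tfrac14|E|^2.
\end{equation}
Hamilton's identities \cite{H86,H95} read as follows on a shrinker:
\begin{gather}
\nabla R=2\Ric(\nabla f),\qquad \Delta_fR=R-2|\Ric|^2,\qquad
\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl},\label{ham}\\
\Delta_fA=A-2\big(A^2+2A^\#+BB^t\big).\label{hamA}
\end{gather}
Here $A^\#$ is the adjugate of $A$. See \cite[\S2]{CX} for \eqref{blockB} and
\eqref{hamA} in this normalization.

Let $x_1,x_2,x_3$ be the eigenvalues of $W$, and let $s=R/12$. Since
$\sum x_i=0$, the eigenvalues of $A^2+2A^\#$ are
$(x_1+s)^2+2(x_2+s)(x_3+s)=3x_1^2+(3s^2-|W|^2)$ and its cyclic permutations.
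So the trace-free part of \eqref{hamA} is
\begin{equation}\label{eqW}
\Delta_fW=W-\big(6W^2+2BB^t\big)_0,
\end{equation}
where the subscript $0$ denotes the trace-free part.

We use two general facts, valid in every dimension. First, $R>0$ unless the
shrinker is the flat Gaussian soliton \cite{Chen,PRS}. Second, by
\cite[Corollary 1.1]{CZ} and \cite[Theorem 1.1]{MS},
\begin{equation}\label{finite}
m(M)<\infty,\qquad \int_M|\Ric|^2\,dm<\infty .
\end{equation}
(The short proof of the second bound is recalled at the end of this section.)
The first bound, applied to the universal cover, shows that $\pi_1(M)$ is
finite.

Like \cite{CRT}, we use Hitchin's theorem to name the Einstein manifolds in
case (i): \emph{a compact oriented Einstein four-manifold with $R>0$ and
$W^+=0$ is isometric to a round $\Sph^4$ or a Fubini--Study $\CP^2$}
\cite[Theorem 13.30]{Besse}.

For $\rho\ge1$, let $\eta:M\to[0,1]$ be a cutoff function which equals $1$ on
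the ball of radius $\rho$ about a fixed point, vanishes outside the ball of
radius $2\rho$, and satisfies $|\nabla\eta|\le2/\rho$.

\begin{lemma}\label{L}
Let $T\in L^2(dm)$ be a smooth tensor field and $u>0$ a smooth function. If
\[
Q(T,u):=\big\langle u\,\Delta_fT-(\Delta_fu)\,T,\ T\big\rangle\ \ge\ 0
\]
everywhere, then $T/u$ is parallel and $Q(T,u)\equiv0$.
\end{lemma}

\begin{proof}
Let $S=T/u$. Then
$u\,\Delta_fT-(\Delta_fu)T=e^{f}\nabla_i\big(e^{-f}u^2\nabla_iS\big)$. Pair
this with $\eta^2S$ and integrate by parts:
\[
0\le-\int u^2\big\langle\nabla S,\nabla(\eta^2S)\big\rangle\,dm
=\int|\nabla\eta|^2|T|^2\,dm-\int u^2|\nabla(\eta S)|^2\,dm .
\]
Letting $\rho\to\infty$ gives $\nabla S=0$. The first identity then gives
$Q(T,u)=0$.
\end{proof}

\begin{remark}
Here is why $\Ric\in L^2(dm)$, following \cite{MS}. Normalize $f$ so that
$R+|\nabla f|^2=f$ \cite{H95}. Then $|\nabla f|\le\sqrt f$, so $|\nabla f|$
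grows at most linearly and $|\nabla f||\nabla\eta|$ is bounded independently
of $\rho$. By \eqref{ham},
\[
2\int\eta^2|\Ric|^2dm=\int\big(\eta^2R+4\eta\Ric(\nabla f,\nabla\eta)\big)dm
\le c\int\eta|\Ric|\,dm .
\]
Now use the Cauchy--Schwarz inequality and $m(M)<\infty$.
\end{remark}

\section{Proof of Theorem~\ref{A}}

The Gaussian soliton belongs to case (ii), so assume $R>0$.

\subsection*{Step 1: $W$ is parallel}
Put $w=|W|/\sqrt6$. Every eigenvalue $x$ of $W$ satisfies $x\le2w$, because
the other two sum to $-x$ and so $6w^2\ge\frac32x^2$. Since $BB^t\ge0$, this
gives
\[
\langle W,BB^t\rangle\le2w\tr BB^t=\tfrac12w|E|^2 .
\]
Summing $x^3-3w^2x-2w^3=(x-2w)(x+w)^2\le0$ over the three eigenvalues gives
$\tr W^3\le6w^3$. Hence, by \eqref{eqW}, every shrinker satisfies
\begin{equation}\label{key}
\langle\Delta_fW,W\rangle\ \ge\ 6w^2-36w^3-w|E|^2 .
\end{equation}
Hypothesis \eqref{pinch1} says exactly that the right side is nonnegative. In
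particular $w\le\frac16$, so $W\in L^2(dm)$. Lemma~\ref{L} with $T=W$ and
$u=1$ gives $\nabla W=0$.

\subsection*{Step 2: the case $W\equiv0$}
By \eqref{eqW}, $BB^t$ is a multiple of the identity at each point. Order the
Ricci eigenvalues so that $r_1\le r_2\le r_3\le r_4$. By \eqref{blockB},
\[
0=4(b_2^2-b_4^2)=(r_1-r_3)(r_2-r_4),
\]
so three of them coincide. Relabel them as $r_1=\lambda$ and
$r_2=r_3=r_4=\mu$. The next computation is pointwise, so no regularity of
$\lambda$ or $\mu$ is needed.

Let $K_{ij}=R_{ijij}$. From $\sum_jK_{ij}=r_i$ we get
$\sum_{j\ge2}K_{1j}=\lambda$ and $\sum_{i,j\ge2}K_{ij}=3\mu-\lambda$.
Therefore \eqref{ham} gives
\begin{align*}
\tfrac12Q(\Ric,R)&=|\Ric|^4-R\sum_{i,j}K_{ij}r_ir_j\\
&=(\lambda^2+3\mu^2)^2
-(\lambda+3\mu)\big(2\lambda^2\mu+(3\mu-\lambda)\mu^2\big)
=\lambda^2(\lambda-\mu)^2 .
\end{align*}
By \eqref{finite} and Lemma~\ref{L}, the tensor $\Ric/R$ is parallel and
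$\lambda(\lambda-\mu)=0$. So the eigenvalues of $\Ric/R$ are constant, and
equal either $(\frac14,\frac14,\frac14,\frac14)$ or
$(0,\frac13,\frac13,\frac13)$.

In the first case $M$ is Einstein by Schur's lemma and compact by Myers'
theorem, so Hitchin's theorem gives (i). In the second case de Rham's theorem
splits the universal cover as $N^3\times\RR$ with $\Ric_N=\frac R3g_N$. By
Schur's lemma $N$ is Einstein, and hence a round $\Sph^3$. Since $\pi_1(M)$ is
finite, we are in case (ii).

\subsection*{Step 3: the case $W\not\equiv0$}
A nonzero trace-free symmetric $3\times3$ matrix has a simple eigenvalue. As
$W$ is parallel, the corresponding eigenline in $\Lambda^+$ is parallel. On
$M$ or on a double cover, this line has a section $\omega$ of length $\sqrt2$.
This section is parallel, so it is the K\"ahler form of a parallel orthogonal
complex structure $J$.

The curvature operator of a K\"ahler surface takes values in the real
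$(1,1)$-forms $\RR\omega\oplus\Lambda^-$. So $A$ has eigenvalues
$(\frac R4,0,0)$ and $W$ has eigenvalues
$(\frac R6,-\frac R{12},-\frac R{12})$. Since $W$ is parallel, $R$ is
constant, and \eqref{ham} becomes
\[
\Ric(\nabla f)=0,\qquad R=2|\Ric|^2 .
\]

If $f$ is constant, then $\Ric=\frac12g$, so $M$ is compact and we are in case
(iii). Otherwise consider the plane field
$D=\operatorname{span}(\nabla f,J\nabla f)$ on the nonempty open set
$U=\{\nabla f\ne0\}$. Since $\Ric$ commutes with $J$, it vanishes on $D$ and
equals $\frac R2$ times the identity on $D^\perp$. Thus $R=2|\Ric|^2=R^2$, so
$R=1$. It follows that $\nabla^2f=\frac12g-\Ric$ is one half of the orthogonal
projection onto $D$. For every vector $X$, therefore,
\[
\nabla_X\nabla f\in D\qquad\text{and}\qquad
\nabla_X(J\nabla f)=J\nabla_X\nabla f\in D .
\]
So $D$ is parallel on $U$, and hence so is $\Ric$. The set $U$ is dense,
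because $\Delta f=2-R=1$. Thus $\Ric$ is parallel on $M$, with eigenvalues
$(0,0,\frac12,\frac12)$. By de Rham's theorem the universal cover is
$\Sph^2(\sqrt2)\times\RR^2$. Since $\pi_1(M)$ is finite, we are in case (iv).

\medskip
Finally, the soliton structure on both cylinders $\Sph^k\times\RR^{4-k}$ is
the standard one. Indeed, $R=2|\Ric|^2$ gives $R=k/2$, and the soliton
equation then forces $f=\frac14|y-y_0|^2+\text{const}$, where
$y\in\RR^{4-k}$. \qed

\section{Proof of Theorem~\ref{B}}

Again $R>0$. Combining \eqref{key} with $\Delta_fR=R-\frac12R^2-2|E|^2$ gives
\begin{align*}
Q(W,R)&\ge R\big(6w^2-36w^3-w|E|^2\big)-6w^2\big(R-\tfrac12R^2-2|E|^2\big)\\
&=(R-12w)\big(3Rw^2-w|E|^2\big).
\end{align*}
Hypothesis \eqref{pinch2} says that both factors are nonnegative. It also
gives $|W|\le R/\sqrt{24}\le|\Ric|$, so $W\in L^2(dm)$. Under the reversed
hypothesis both factors are nonpositive, and $W\in L^2(dm)$ by compactness. In
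either case Lemma~\ref{L} shows that $W/R$ is parallel.

If $W\equiv0$, Step 2 shows that $M$ is $\Sph^4$, $\CP^2$ or a finite quotient
of $\Sph^3\times\RR$. The reversed hypothesis excludes this case. If
$W\not\equiv0$, the first paragraph of Step 3, applied to $W/R$, shows that
$g$ is locally K\"ahler. Then $\nabla^2f=\frac12g-\Ric$ commutes with $J$, so
$\nabla f$ is real holomorphic and $M$ is a locally K\"ahler--Ricci soliton.
\qed

\begin{remark}
In fact no compact shrinker satisfies the reversed hypothesis. Such a shrinker
would be locally K\"ahler, so $w=R/12$ and the Ricci eigenvalues would have
the form $a,a,b,b$. The second reversed inequality then reads
$4ab=\frac14R^2-|E|^2\le0$. But $\Ric\ge\frac12g$ at a maximum point of $f$.
\end{remark}

\end{document}
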